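\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{A Direct Proof of Scattering for Bounded Radial Solutions of the
Defocusing Energy Subcritical Wave Equation in Dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We study real-valued radial solutions of the Cauchy problem
\begin{equation}
\left\{\begin{array}{l}
\partial_t^2 u - \Delta u + |u|^p u = 0, \quad (x,t)\in \Rm^3 \times \Rm,\\
(u,\partial_t u)(0) = (u_0,u_1) \in \Hc^s
 := \dot{H}^s(\Rm^3)\times \dot{H}^{s-1}(\Rm^3),
\end{array}\right.
\label{eqn}
\end{equation}
where
\[
 \frac{2}{p} = \frac32 - s, \qquad \frac12 < s \leq 1,
 \qquad\hbox{so that}\quad 2<p\leq 4.
\]
For $s=1$ the conserved energy controls the $\Hc^1$ norm, and the global theory
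is classical (see \cite{gr}). For $s<1$ the energy may be infinite. We assume
in its place that $\vec u=(u,\partial_t u)$ satisfies
\begin{equation}
 \sup_{t \in I} \|\vec u(t)\|_{\Hc^s} < \infty \label{bounded}
\end{equation}
on the maximal lifespan $I$. Shen \cite{shen11} proved the following theorem
for $15/16<s<1$. Our purpose is to give it a short proof, which works in a
larger range.

\paragraph{Main theorem} \emph{Let $1/2<s\leq 1$, and let $u$ be a radial
solution of (\ref{eqn}) satisfying (\ref{bounded}). Then $I=\Rm$,
\[
 \|u\|_{L^{2p}(\Rm^3\times\Rm)}<\infty,
\]
and there are free waves $u^\pm$ with data in $\Hc^s$ such that
$\|\vec u(t)-\vec u^{\,\pm}(t)\|_{\Hc^s}\to 0$ as $t\to\pm\infty$.}

\paragraph{Remark} The hypothesis (\ref{bounded}) is used once, to obtain the
pointwise bound $|u(x,t)|\leq A|x|^{-2/p}$. It can therefore be replaced by
this bound.

\paragraph{Earlier work} The statement is known in the whole range. The proof
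in \cite{shen11} extracts a minimal non-scattering solution, improves its
regularity and rules it out by a Morawetz estimate. Concentration compactness
was later used to treat $1/2<s<1$ with either sign \cite{shen13}, the case
$s=1/2$ \cite{dl}, and non-radial data \cite{dlmm}.

The closest work to ours is that of Dodson \cite{d1}, who removed the
hypothesis (\ref{bounded}). He writes $u$ as a small solution plus a remainder
of finite energy, a form of the Fourier truncation method of
\cite{bo,kpv,gp}. He controls the remainder by a corrected energy--Morawetz
functional and Littlewood--Paley estimates, and obtains scattering by a second
argument in hyperbolic coordinates. In \cite{d2,d3} he combines a splitting
with the conformal energy. We do not recover these unconditional results.

We borrow three ideas. The splitting comes from the papers just mentioned. The
identities for inward and outward energy, and their use with a weight
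depending on $t+|x|$, are taken from Shen \cite{shen18,shen19}. Absorbing an
error into the Morawetz term by means of a weighted $L^2_tL^\infty_x$ norm is
a device of Dodson, L\"uhrmann and Mendelson \cite{dlm}, who used it for random
data. Our contribution is the observation that, under (\ref{bounded}), one
multiplier yields a \emph{linear} Gronwall inequality whose Morawetz term
dominates the scattering norm. No minimal solution, profile decomposition,
long-time perturbation theory, frequency decomposition or hyperbolic
coordinates are needed.

\paragraph{The structure of the paper} Section 2 recalls the local theory and
proves a radial estimate for the linear equation. We write $u=z+v$, where $z$
is a solution with small data and $v$ has smooth, compactly supported data.
There are then three steps.\\
(I) The difference $v$ has finite energy and is supported in a cone. This is a
linear fact (Section 3).\\
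(II) Inside the cone, $v$ obeys a weighted energy inequality (Section 4).\\
(III) Gronwall's lemma bounds the $L^{2p}$ norm of $v$ (Section 5).

\section{A Priori Results}
We put $r=|x|$ and $\Box=\partial_t^2-\Delta$, and write $y(r,t)$ for the
value of a radial function. The norm of $L^qL^m$ is that of
$L^q_t(J;L^m_x(\Rm^3))$ on the time interval $J$ under discussion, and
$S(J)=L^{2p}(\Rm^3\times J)$. Until Section 5, implicit constants depend only
on the exponents.

By the solution of $\Box y=F$ with data $(y_0,y_1)$ at time $t_0$ we mean
\begin{equation}
 y(t)=y_L(t)+\int_{t_0}^t
 \frac{\sin((t-\tau)\sqrt{-\Delta})}{\sqrt{-\Delta}}F(\tau)\,d\tau,
 \label{duhamel}
\end{equation}
where $y_L$ is the free wave with these data. By Kirchhoff's formula, the
integral makes sense whenever $F$ is integrable on bounded sets, and its value
at a point involves $F$ only on the backward light cone of that point. As in
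\cite{shen11}, a solution of (\ref{eqn}) is a function $u$ which satisfies
(\ref{duhamel}) with $F=-|u|^pu$, such that $\vec u\in C(J;\Hc^s)$,
$u\in S(J)$ and $|\nabla|^{s-1/2}u\in L^4L^4$ on every compact interval
$J\subset I$.

Besides the Sobolev embedding and the Hardy--Littlewood maximal theorem, we
quote three standard results.

\paragraph{Hardy's Inequality} For $0\leq\gamma<3/2$ we have the two dual
estimates
\begin{equation}
 \|r^{-\gamma}\varphi\|_{L^2(\Rm^3)}\lesssim\|\varphi\|_{\dot H^\gamma},
 \qquad
 \|\varphi\|_{\dot H^{-\gamma}}\lesssim\|r^{\gamma}\varphi\|_{L^2(\Rm^3)}.
 \label{hardy}
\end{equation}

\paragraph{Strichartz Inequality} (See \cite{st,gv}.) The function
(\ref{duhamel}) satisfies
\begin{equation}
 \|y\|_{L^4L^4}\lesssim \|(y_0,y_1)\|_{\Hc^{1/2}}
 +\min\left\{\|F\|_{L^1\dot H^{-1/2}},\ \|F\|_{L^{4/3}L^{4/3}}\right\}.
 \label{strichartz}
\end{equation}

\paragraph{Local Theory} (See \cite{ls}.) All data in $\Hc^s$ give rise to a
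unique maximal solution of (\ref{eqn}). Its lifespan is open, and it is radial
if the data are. There is $\delta>0$ such that the solution is global and lies
in $S(\Rm)$ whenever the data have norm less than $\delta$.

\paragraph{A Radial Estimate} The next lemma is of a known type. Its first
part is the radial Sobolev inequality. Its second part is due to Klainerman
and Machedon \cite{klma} when $\sigma=1$, and we adapt their maximal function
argument; see \cite{jwy} for weighted radial estimates in general.

\paragraph{Lemma 1} \emph{Let $1/2<\sigma\leq1$. Every radial
$\varphi\in\dot H^\sigma(\Rm^3)$ satisfies
\begin{equation}
 r^{3/2-\sigma}|\varphi(r)|\lesssim\|\varphi\|_{\dot H^\sigma}.
 \label{radsob}
\end{equation}
If $y_0,y_1,F$ are radial, then the function (\ref{duhamel}) satisfies
\begin{equation}
 \|\vec y\,\|_{L^\infty\Hc^\sigma}+\|r^{1-\sigma}y\|_{L^2L^\infty}
 \lesssim\|(y_0,y_1)\|_{\Hc^\sigma}+\|F\|_{L^1\dot H^{\sigma-1}}.
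 \label{radstr}
\end{equation}}

\paragraph{Proof} The free evolution preserves the $\Hc^\sigma$ norm. By
Minkowski's inequality and density, it is enough to consider a free wave $y$
whose data have Fourier transforms in $C_c^\infty(\Rm^3\setminus\{0\})$.
Radial Fourier inversion gives $ry(r,t)=f(t+r)-f(t-r)$, where
\[
 f(\tau)=\frac1{4\pi^2}\int_0^\infty
 \big(\rho\,\hat y_0(\rho)\sin\tau\rho-\hat y_1(\rho)\cos\tau\rho\big)\,d\rho.
\]
By Plancherel's theorem,
$\|f\|_{\dot H^\sigma(\Rm)}\simeq\|(y_0,y_1)\|_{\Hc^\sigma}$. If $\sigma<1$,
put $h=|\partial_\tau|^\sigma f$, so that $f=c_\sigma|\cdot|^{\sigma-1}*h$.
Then
\begin{equation}
 r^{1-\sigma}y(r,t)=\int_\Rm K(\theta)h(t-r\theta)\,d\theta,
 \label{kernel}
\end{equation}
with $K(\theta)=c_\sigma(|\theta+1|^{\sigma-1}-|\theta-1|^{\sigma-1})$, which
is $O(|\theta|^{\sigma-2})$ for $|\theta|\geq2$. If $\sigma=1$, then
(\ref{kernel}) holds with $h=f'$ and $K={\bf 1}_{[-1,1]}$. In both cases
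$\|h\|_{L^2}\simeq\|(y_0,y_1)\|_{\Hc^\sigma}$.

Since $\sigma>1/2$ we have $K\in L^2$, so (\ref{kernel}) is
$O(r^{-1/2}\|h\|_{L^2})$. For the data $(\varphi,0)$ this gives
(\ref{radsob}).

Now fix $q\in(1/\sigma,2)$. Apply H\"older's inequality on the sets
$E_0=\{|\theta|<2\}$ and $E_j=\{2^j\leq|\theta|<2^{j+1}\}$, $j\geq1$. With a
star denoting the maximal function, we get
\[
 \sup_{r>0}r^{1-\sigma}|y(r,t)|\lesssim
 \big[(|h|^q)^*(t)\big]^{1/q}\sum_{j\geq0}2^{j/q}\|K\|_{L^{q'}(E_j)}.
\]
The term $j=0$ is finite because $(1-\sigma)q'<1$. The other terms are
$O(2^{j(\sigma-1)})$ if $\sigma<1$ and vanish if $\sigma=1$. Hence the sum
converges, and the maximal theorem in $L^{2/q}(\Rm)$ gives (\ref{radstr}).
\done

\section{Regularity of Solutions}
A solution of (\ref{eqn}) solves a linear wave equation whose potential is
square integrable on compact time intervals. So does the difference of two
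solutions. All the regularity we need follows from this.

\paragraph{Lemma 2} \emph{Let $1/2<\sigma\leq1$, let $J$ be an interval,
possibly unbounded, with left endpoint $t_0\in J$, and let
$V\in L^2(\Rm^3\times J)$ be radial. Suppose that $y\in S(J)$ solves
$\Box y=-Vy$ with radial data in $\Hc^\sigma$ at time $t_0$. Then
\[
 Vy\in L^1\dot H^{\sigma-1},\qquad r^{1-\sigma}y\in L^2L^\infty,
\]
and $\vec y:J\to\Hc^\sigma$ is bounded and continuous. If the data vanish for
$r>R$, then $y$ vanishes for $r>R+t-t_0$.}

\paragraph{Proof} We cut $J$ into finitely many intervals and treat them in
succession. Thus we may assume that $\|V\|_{L^2L^2}\leq\eta$, where $\eta$ is
a small constant. By (\ref{hardy}), every function $\tilde y$ satisfies
\begin{equation}
 \|V\tilde y\|_{L^1\dot H^{\sigma-1}}
 \lesssim\|r^{1-\sigma}V\tilde y\|_{L^1L^2}
 \leq\eta\,\|r^{1-\sigma}\tilde y\|_{L^2L^\infty}.
 \label{potential}
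\end{equation}
By (\ref{radstr}) and (\ref{potential}), Picard iteration starting from $y_L$
converges, in the norm $\|r^{1-\sigma}\cdot\|_{L^2L^\infty}$, to a radial
solution $\tilde y$ of $\Box\tilde y=-V\tilde y$ with the same data as $y$.
This solution has the stated regularity. It also has the stated support,
because each iterate does.

It remains to show that $d=y-\tilde y$ vanishes. Let
$\Gamma=\{(x,t):t\in J,\ r+t\leq\rho\}$, with $\rho$ arbitrary. We have
$y\in L^4(\Gamma)$ since $2p>4$. We also have $\tilde y\in L^4(\Gamma)$, since
(\ref{radsob}) gives
\[
 |\tilde y|^4\lesssim r^{4\sigma-5}\,\|\tilde y(t)\|_{\dot H^\sigma}^2
 \|r^{1-\sigma}\tilde y(t)\|_{L^\infty}^2
\]
and $4\sigma-5>-3$. On $\Gamma$, the function $d$ agrees with the wave that
has zero data and forcing term $-{\bf 1}_\Gamma Vd$. By (\ref{strichartz}),
\[
 \|d\|_{L^4(\Gamma)}\lesssim\|Vd\|_{L^{4/3}(\Gamma)}
 \leq\eta\,\|d\|_{L^4(\Gamma)}.
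\]
Hence $d=0$ on $\Gamma$. \done

\section{A Weighted Energy Estimate}
Let $v$ be a radial function supported in the cone $r\leq t$. We write
\[
 w=rv,\qquad \partial_\pm=\partial_t\pm\partial_r,\qquad
 G=\frac{|w|^{p+2}}{(p+2)r^p},\qquad e=\Box v+|v|^pv.
\]
The weighted energy, the Morawetz term and the size of the error are
\[
 Q(t)=\int_0^t\Big((t+r)(\partial_+w)^2+\frac{t-r}2(\partial_-w)^2
 +(3t+r)G\Big)dr,
\]
\[
 M(t)=t\int_0^t|v|^{p+2}\,r\,dr,\qquad N(t)=t\int_0^te^2\,r^2\,dr.
\]

\paragraph{Lemma 3} \emph{Let $J=[t_0,T]$ with $1\leq t_0<T<\infty$. Suppose
that $v$ is radial, vanishes for $r>t-1$, and satisfies
\[
 \vec v\in C(J;\Hc^1),\qquad \Box v\in L^1L^2,\qquad
 v\in S(J)\cap L^2L^\infty.
\]
Then $Q$ is continuous, and for $t\in J$ we have
\begin{gather}
 Q(t)+\frac12\int_{t_0}^tM\,d\tau
 \leq Q(t_0)+\int_{t_0}^t\sqrt{8QN}\,d\tau<\infty, \label{energy}\\
 t\int_0^tv^2\,dr\leq4Q(t). \label{conehardy}
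\end{gather}}

\paragraph{Proof of the First Inequality} Assume for now that
$v\in C^1(J;H^k)$ and $\partial_t^2v\in L^1H^k$ for every $k$. As to the
support, we use only that $v$ vanishes for $r\geq t$. The equation
$\partial_+\partial_-w+r^{-p}|w|^pw=re$ gives
\[
 re\,\partial_\pm w=\frac12\partial_\mp(\partial_\pm w)^2+\partial_\pm G
 \pm\frac prG.
\]
Multiply these two identities by $a=2(t+r)$ and $b=t-r$ respectively, and add
them. Since $\partial_-a=\partial_+b=0$, $\partial_+a+\partial_-b=6$ and
$a-b=t+3r$, the result is
\begin{align*}
 re\,(a\partial_+w+b\partial_-w)
 ={}&\partial_-\Big(\frac a2(\partial_+w)^2+bG\Big)
 +\partial_+\Big(\frac b2(\partial_-w)^2+aG\Big)\\
 &+\Big(\frac{pt}r+3(p-2)\Big)G.
\end{align*}
At $r=0$ we have $G=0$ and $\partial_\pm w=\pm v$. Integration in $r$
therefore yields
\[
 Q'(t)+\frac t2v(0,t)^2+\int_0^t\Big(\frac{pt}r+3(p-2)\Big)G\,dr
 =\int_0^tre\,(a\partial_+w+b\partial_-w)\,dr.
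\]
Because $p>2$, the integral on the left is at least $\frac p{p+2}M\geq M/2$.
The right side is at most $\sqrt{8QN}$, by the Cauchy--Schwarz inequality and
\[
 (a\partial_+w+b\partial_-w)^2
 \leq(a+b)\big(a(\partial_+w)^2+b(\partial_-w)^2\big),\qquad a+b\leq4t.
\]
Integrating in time proves (\ref{energy}).

\paragraph{Proof of the Second Inequality} We keep the smoothness assumption.
Since $t/r^2=-\partial_r\big((t-r)/r\big)$, an integration by parts gives
\[
 t\int_0^tv^2\,dr=2\int_0^t(t-r)\,v\,\partial_rw\,dr
 \leq\Big(t\int_0^tv^2\,dr\Big)^{1/2}
 \Big(\int_0^t(t-r)(2\partial_rw)^2\,dr\Big)^{1/2}.
\]
The last integral is at most $4Q(t)$, because
$(2\partial_rw)^2\leq2(\partial_+w)^2+2(\partial_-w)^2$. This proves
(\ref{conehardy}).

\paragraph{Removal of the Smoothness Assumption} Let $v_n$ be the convolution
of $v$ in $x$ with a nonnegative radial mollifier supported in $r<1/n$. The
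calculations above apply to $v_n$. We have $\vec v_n\to\vec v$ in
$C(J;\Hc^1)$, $v_n\to v$ in $S(J)$, and $\Box v_n\to\Box v$ in $L^1L^2$.
H\"older's inequality gives
\[
 \big\||v_n|^pv_n-|v|^pv\big\|_{L^1L^2}
 \lesssim\|v_n-v\|_{S(J)}\|v\|_{S(J)}^{p-1}\|v\|_{L^2L^\infty}\to0.
\]
Thus $e_n\to e$ in $L^1L^2$, and $\sqrt{N_n}\to\sqrt N$ in $L^1(J)$. Moreover
$Q_n\to Q$ uniformly on $J$. For the quadratic terms this follows from
$\partial_\pm w=r\partial_\pm v\pm v$ and (\ref{hardy}). For the term $G$ it
follows from $\dot H^1\subset L^6$, as $p+2\leq6$ and the supports are
bounded. Finally $v_n\to v$ pointwise for $r>0$ by (\ref{radsob}), so Fatou's
lemma applies to the integrals on the left of (\ref{energy}) and
(\ref{conehardy}). \done

\section{The Scattering of Solutions}
We now prove the main theorem. By time reversal it suffices to treat the
positive time direction.

\paragraph{Splitting of the Solution} Choose radial
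$v_0,v_1\in C_c^\infty(\Rm^3)$ with
\[
 \|(u_0-v_0,u_1-v_1)\|_{\Hc^s}<\delta,
\]
and choose $t_0>1$ so that both vanish for $r>t_0-1$. Translate time so that
$u$ takes its data at $t_0$, and let $T_+$ be the right endpoint of its
lifespan. Let $z\in S(\Rm)$ be the global solution of the nonlinear equation
with $\vec z(t_0)=(u_0-v_0,u_1-v_1)$, and put $v=u-z$.

Apply Lemma 2 to $z$ on $[t_0,\infty)$, with $\sigma=s$ and $V=|z|^p$. It
shows that $\vec z$ is bounded in $\Hc^s$ and that
\begin{equation}
 g(t):=\sup_{r>0}r^{2-2s}z(r,t)^2\quad\hbox{belongs to }L^1([t_0,\infty)).
 \label{defg}
\end{equation}
Next, $v$ has data $(v_0,v_1)\in\Hc^1$ and solves $\Box v=-Vv$, where
\[
 V=\frac{|u|^pu-|z|^pz}{u-z},\qquad |V|\lesssim|u|^p+|z|^p,
\]
and $V=0$ at points with $u=z$. For every $T\in(t_0,T_+)$ this potential lies
in $L^2(\Rm^3\times[t_0,T])$. By Lemma 2 with $\sigma=1$, the function $v$
satisfies all the hypotheses of Lemma 3 on $[t_0,T]$.

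\paragraph{Estimate of the Error} Both $u$ and $z$ are bounded in $\dot H^s$,
the former by (\ref{bounded}). Hence (\ref{radsob}) provides a constant $A$
such that
\[
 |v|+|z|\leq Ar^{-2/p}\qquad\hbox{for }t_0\leq t<T_+.
\]
From now on constants may depend on $A$, but not on time. Since $p>2$ and
$\frac2p(p-2)=2s-1$, we have $|v|^{p-2}+|z|^{p-2}\lesssim r^{1-2s}$. This
gives
\begin{equation}
 r^2|v|^{2p}\lesssim r^{2-2s}\cdot r|v|^{p+2},\qquad r|z|^p\lesssim g(t).
 \label{key}
\end{equation}
The error in Lemma 3 is $e=|v|^pv+|z|^pz-|v+z|^p(v+z)$. The mean value
theorem, applied around whichever of $v$ and $z$ is larger in absolute value,
shows that $|e|\lesssim|v|^p|z|+|z|^p|v|$. By (\ref{defg}) and (\ref{key}),
\[
 r^2e^2\lesssim g(t)\,r|v|^{p+2}+g(t)^2\,v^2.
\]
Integrating in $r$ and using (\ref{conehardy}), we find
$N\lesssim gM+g^2Q$. Therefore
\begin{equation}
 \sqrt{8QN}\leq\frac14M+CgQ. \label{absorb}
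\end{equation}

\paragraph{A Bound for the Scattering Norm} We insert (\ref{absorb}) into
(\ref{energy}). The integral of $M$ over $[t_0,t]$ is finite by
(\ref{energy}), so it can be absorbed:
\[
 Q(t)+\frac14\int_{t_0}^tM\,d\tau\leq Q(t_0)+C\int_{t_0}^tgQ\,d\tau,
 \qquad t_0\leq t<T_+.
\]
Gronwall's lemma and (\ref{defg}) now give
\[
 \int_{t_0}^{T_+}M\,dt
 \leq4Q(t_0)\exp\Big(C\int_{t_0}^\infty g\,dt\Big)<\infty.
\]
On the support of $v$ we have $r^{2-2s}\leq t$, because $r\leq t$, $t\geq1$
and $0\leq2-2s<1$. So the first inequality in (\ref{key}) yields
\[
 \|v\|_{S([t_0,T_+))}^{2p}
 =4\pi\int_{t_0}^{T_+}\!\!\int_0^t|v|^{2p}r^2\,dr\,dt
 \lesssim\int_{t_0}^{T_+}M\,dt<\infty.
\]
Consequently $u=v+z\in S([t_0,T_+))$.

\paragraph{The End of the Proof} Lemma 2 now applies to $u$ on all of
$[t_0,T_+)$, with $\sigma=s$ and $V=|u|^p$. It shows that
$|u|^pu\in L^1\dot H^{s-1}$ on this interval. If $U(t)$ is the unitary group
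of the free wave equation on $\Hc^s$, then
\[
 U(-t)\vec u(t)=U(-t_0)\vec u(t_0)
 -\int_{t_0}^tU(-\tau)\big(0,|u|^pu(\tau)\big)\,d\tau
\]
has a limit in $\Hc^s$ as $t\to T_+$.

Suppose that $T_+<\infty$. Then $\vec u$ extends continuously to $T_+$, and
$|\nabla|^{s-1/2}u\in L^4L^4$ on $[t_0,T_+]$ by (\ref{strichartz}). The local
theory, started at $T_+$, continues $u$ beyond its maximal lifespan, which is
impossible. Hence $T_+=\infty$ and $u\in S([t_0,\infty))$. The limit above
provides the data of the free wave $u^+$, and the main theorem is proved. \done

\end{document}
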